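\documentclass[10pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\QOut}{\operatorname{QOut}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Reflections in quasioutomorphism groups]{On reflections in quasioutomorphism groups and their orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartnick and Schweitzer proved that the orbit of $\Hom(F_n,\R)$ under the quasioutomorphism group $\QOut(F_n)$ spans a dense subspace of the space of homogeneous quasimorphisms on $F_n$. We give a short proof based on reflecting the cosets of a cyclic subgroup. It shows that the orbit is the whole space, so that neither span nor closure is needed, and it applies to every group with a non-zero homomorphism to $\R$. We also show that $\QOut(F_n)$ is transitive on the non-zero homogeneous quasimorphisms for $n\geq 2$.
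\end{abstract}

\maketitle

\section{Introduction}

A \emph{real-valued quasimorphism} on a group $G$ is a function $\alpha:G\to\R$ with finite \emph{defect}
\[
D(\alpha):=\sup_{g,h\in G}|\alpha(gh)-\alpha(g)-\alpha(h)|.
\]
These functions form a vector space $\mathcal Q(G)$. Those satisfying $\alpha(g^k)=k\alpha(g)$ for all $g\in G$ and $k\geq 1$ are called \emph{homogeneous} and form a subspace $\mathcal H(G)$, which we equip with the topology of pointwise convergence. We write $\alpha\sim\beta$ if $\alpha-\beta$ is bounded. Hartnick and Schweitzer \cite{HS} study $\mathcal H(G)$ through the following group of symmetries.

\begin{definition}[\cite{HS}]
A map $f:G\to G$ is a \emph{quasimorphism} if $f^*\alpha:=\alpha\circ f$ lies in $\mathcal Q(G)$ for all $\alpha\in\mathcal Q(G)$. Quasimorphisms $f_1,f_2$ are \emph{equivalent} if $f_1^*\alpha\sim f_2^*\alpha$ for all $\alpha\in\mathcal Q(G)$. The equivalence classes $[f]$ form a monoid under composition, whose group of units is the \emph{quasioutomorphism group} $\QOut(G)$. The subgroup generated by the elements of order at most $2$ is denoted $\QOut_{(2)}(G)$.
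\end{definition}

The group $\QOut(G)$ acts linearly on $\mathcal H(G)$. Let $d_0(G)$, $d(G)$ and $d_{\rm red}(G)$ be the codimensions in $\mathcal H(G)$ of
\[
\Hom(G,\R),\qquad {\rm span}(\QOut(G).\Hom(G,\R))
\]
and the closure of the latter space, respectively. The main theorem of \cite{HS} concerns the free group $F_n$ of rank $n$.

\begin{theorem}[{\cite[Theorems 1.1 and 5.21]{HS}}]\label{ThmHS}
For all $n\geq 1$,
\[
\mathcal H(F_n)=\overline{{\rm span}(\QOut_{(2)}(F_n).\Hom(F_n,\R))}.
\]
For $n\geq 2$ one has $d_0(F_n)=\infty$ and $d_{\rm red}(F_n)=0$.
\end{theorem}

The statement $d_0(F_n)=\infty$ is classical \cite{Brooks,Mitsumatsu}, so the content of the theorem is the density. The only earlier proof known to us is the original one. It constructs word replacement maps, uses them to sort a family of counting quasimorphisms into at most two orbits, approximates one orbit by linear combinations from the other, and concludes with a density theorem of Grigorchuk \cite{Grigorchuk}. We replace all of these steps by one lemma, which involves neither words nor topology and gives a stronger result.

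\begin{theorem}\label{ThmMain}
Let $G$ be a group with $\Hom(G,\R)\neq 0$. For every $\beta\in\mathcal H(G)$ there are a homomorphism $\alpha:G\to\R$ and a quasimorphism $r:G\to G$ with $r\circ r=\Id$ and $r^*\alpha\sim\beta$. In particular,
\[
\mathcal H(G)=\QOut_{(2)}(G).\Hom(G,\R)\qquad\text{and}\qquad d(G)=d_{\rm red}(G)=0.
\]
\end{theorem}

If $\Hom(G,\R)=0$, then trivially $d(G)=d_{\rm red}(G)=d_0(G)$. Thus Theorem~\ref{ThmMain} reduces the invariants $d$ and $d_{\rm red}$ to classical ones for all groups. The same lemma determines the orbits.

\begin{corollary}\label{CorTransitive}
If $\dim\mathcal H(G)\geq 2$, then $\QOut_{(2)}(G)$ acts transitively on $\mathcal H(G)\setminus\{0\}$.
\end{corollary}

This answers the question raised in \cite{HS} after Corollary 5.18, whether the two orbits mentioned above coincide.

The map $r$ is easy to describe. We fix a suitable element $c\in G$, choose an origin $t$ in each left coset of $\langle c\rangle$, and send $tc^k$ to $tc^{-k}$. If the origins are chosen where a given $\phi\in\mathcal H(G)$ with $\phi(c)=1$ is small, then $r$ acts on $\mathcal H(G)$ as the linear reflection $\gamma\mapsto\gamma-2\gamma(c)\phi$.

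This construction has two known ingredients. Maps $g\mapsto c^{k(g)}$, where $k$ is an integer-valued quasimorphism, are standard examples of quasimorphisms with non-commutative target (cf.\ \cite{FK}). Pointwise products of quasimorphisms give the additive structure of \cite[Section 3.1]{HS}. Our observation is that the product of the identity with such a map can be arranged to be an involution, and that these involutions suffice. For a treatment of the maps of \cite{HS} within coarse geometry see \cite[Section 12.3]{LV}.

The paper has three further sections. Section~\ref{SecPrelim} recalls standard facts. Section~\ref{SecReflections} proves the three statements above. Section~\ref{SecUlam}, on which nothing else depends, gives a direct proof of the variant of Theorem~\ref{ThmHS} for quasi-Ulam quasimorphisms. No result of \cite{HS} is used.

\section{Preliminaries on real-valued quasimorphisms}\label{SecPrelim}

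\subsection{Homogenization}
The only outside input to the proof of Theorem~\ref{ThmMain} is the following textbook lemma \cite[Section 2.2]{scl}.

\begin{lemma}\label{LemStandard}
\begin{itemize}
\item[(i)] For every $\alpha\in\mathcal Q(G)$ there is a unique $\widehat\alpha\in\mathcal H(G)$ with $\widehat\alpha\sim\alpha$, namely $\widehat\alpha(g)=\lim_{k\to\infty}\alpha(g^k)/k$.
\item[(ii)] Every $\alpha\in\mathcal H(G)$ is invariant under conjugation and satisfies $\alpha(g^k)=k\alpha(g)$ for all $g\in G$ and $k\in\Z$.
\end{itemize}
\end{lemma}

The (right) action of $\QOut(G)$ on $\mathcal H(G)$ is given by $[f].\alpha:=\widehat{f^*\alpha}$. Bounded functions pull back to bounded functions, so by (i) a map $f:G\to G$ is a quasimorphism as soon as $f^*\gamma\in\mathcal Q(G)$ for all $\gamma\in\mathcal H(G)$. If moreover $f\circ f=\Id$, then $[f]$ is its own inverse and hence lies in $\QOut_{(2)}(G)$.

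\subsection{The case of free groups}
For completeness we include Rolli's proof \cite[Section 2]{Rolli} of the classical part of Theorem~\ref{ThmHS}. Throughout, $S$ is a basis of $F_n$.

\begin{proposition}\label{PropInfinite}
If $n\geq2$, then $d_0(F_n)=\infty$.
\end{proposition}

\begin{proof}
Let $\sigma:\Z\to\R$ be bounded and odd. Write $g\in F_n$ as a product of syllables $s_1^{k_1}\cdots s_l^{k_l}$ with $s_i\in S$, $s_i\neq s_{i+1}$ and $k_i\neq0$, and put $\phi_\sigma(g):=\sum_i\sigma(k_i)$. When two elements are multiplied, some syllables cancel in pairs and then at most one pair merges. Hence $D(\phi_\sigma)\leq3\|\sigma\|_\infty$. For distinct $a,b\in S$ and $k\geq 1$ we have $\widehat{\phi_\sigma}(a)=0$ and $\widehat{\phi_\sigma}(a^kb^k)=2\sigma(k)$. If $\widehat{\phi_\sigma}$ is a homomorphism, then it vanishes by the first identity, and so $\sigma=0$ by the second. Thus $\sigma\mapsto\widehat{\phi_\sigma}$ embeds an infinite-dimensional space into $\mathcal H(F_n)/\Hom(F_n,\R)$.
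\end{proof}

\section{Reflections in quasioutomorphism groups}\label{SecReflections}

\subsection{The construction}
In this section $G$ is an arbitrary group.

\begin{lemma}\label{LemReflection}
Suppose that $\alpha,\beta\in\mathcal H(G)$ and $c\in G$ satisfy $\beta(c)=-\alpha(c)\neq0$. Then there is a quasimorphism $r:G\to G$ with $r\circ r=\Id$ and $r^*\alpha\sim\beta$.
\end{lemma}

\begin{proof}
Put $\phi:=(\alpha-\beta)/(2\alpha(c))$ and $D:=D(\phi)$. Then $\phi(c^k)=k$ for all $k\in\Z$; in particular $c$ has infinite order. Each coset $g\langle c\rangle$ contains an element $t$ with $|\phi(t)|\leq D+1$, for instance $t=gc^{-\lfloor\phi(g)\rfloor}$. Choose one such $t$ in each coset. Every element of $G$ is then uniquely of the form $tc^k$, and
\[
r(tc^k):=tc^{-k}
\]
defines a map with $r\circ r=\Id$. For $g=tc^k$ we have $r(g)=gc^{-2k}$ and $|\phi(g)-k|\leq 2D+1$. Hence for every $\gamma\in\mathcal H(G)$,
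\[
|\gamma(r(g))-\gamma(g)+2\gamma(c)\phi(g)|\leq D(\gamma)+2|\gamma(c)|(2D+1).
\]
The bound does not depend on $g$, so
\[
r^*\gamma\sim\gamma-2\gamma(c)\phi .
\]
The right-hand side lies in $\mathcal H(G)$, so $r$ is a quasimorphism. For $\gamma=\alpha$ it equals~$\beta$.
\end{proof}

\subsection{The orbit of $\Hom(G,\R)$}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
If $\beta=0$, take $\alpha=0$ and $r=\Id$. Otherwise choose $g,h\in G$ and $\chi\in\Hom(G,\R)$ with $\beta(g)\neq0$ and $\chi(h)\neq0$, and put $c:=g^Nh$. Since
\[
|\beta(c)-N\beta(g)-\beta(h)|\leq D(\beta)\qquad\text{and}\qquad \chi(c)=N\chi(g)+\chi(h),
\]
both $\beta(c)$ and $\chi(c)$ are non-zero for large $N$. Now apply Lemma~\ref{LemReflection} to $\beta$ and the homomorphism $\alpha:=-\frac{\beta(c)}{\chi(c)}\,\chi$. We obtain $[r]\in\QOut_{(2)}(G)$ with $[r].\alpha=\beta$.
\end{proof}

Since $\Hom(F_n,\R)\neq0$, Theorem~\ref{ThmMain} and Proposition~\ref{PropInfinite} together prove Theorem~\ref{ThmHS}.

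\subsection{Transitivity}

\begin{proof}[Proof of Corollary~\ref{CorTransitive}]
Let $\alpha,\beta\in\mathcal H(G)$ be non-zero. We may assume that they are linearly independent, since otherwise we can pass through a third element independent of each of them. Then there are $c,c'\in G$ with $\alpha(c)\beta(c')\neq\alpha(c')\beta(c)$. After exchanging $c$ and $c'$ if necessary, the left-hand side is non-zero. Some linear combination $\gamma$ of $\alpha$ and $\beta$ satisfies $\gamma(c)=-\alpha(c)$ and $\gamma(c')=-\beta(c')$. Lemma~\ref{LemReflection} provides one reflection taking $\alpha$ to $\gamma$ and another taking $\gamma$ to $\beta$.
\end{proof}

\begin{remark}
Let $a,b\in S$ be distinct, and let $\phi_w(g)$ be the number of occurrences of $w$ minus the number of occurrences of $w^{-1}$ in the reduced word $g\in F_n$. The two orbits in the question of \cite{HS} are those of $\phi_a$ and $\widehat{\phi_{ab}}$. These functions take the values $-1$ and $1$ at $c=aba^{-2}b$, so a single reflection exchanges them.
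\end{remark}

\section{Comparison to quasi-Ulam quasimorphisms}\label{SecUlam}

We identify elements of $F_n$ with reduced words in the \emph{letters} $S\cup S^{-1}$. Following \cite{HS}, call a quasimorphism $f:F_n\to F_n$ \emph{quasi-Ulam} if there is a finite set $E\subseteq F_n$ such that $f(g^{-1})\in Ef(g)^{-1}E$ for all $g$, and $f(gh)\in Ef(g)Ef(h)E$ whenever the concatenation $gh$ is reduced. Let $\QOut_{qU}(F_n)$ be the subgroup generated by those elements of $\QOut(F_n)$ which are represented by bijective quasi-Ulam quasimorphisms. It contains the classes of all automorphisms. The original proof of Theorem~\ref{ThmHS} has the following by-product.

\begin{theorem}[{\cite[Theorem 6.2]{HS}}]\label{ThmUlam}
For all $n\geq 1$ the span of $\QOut_{qU}(F_n).\Hom(F_n,\R)$ is dense in $\mathcal H(F_n)$.
\end{theorem}

We do not claim that reflections are quasi-Ulam, so this needs a separate argument. We keep the word replacement maps of \cite[Section 5.5]{HS}, but by arguing dually we need only one of them. The use of words without self-overlap, ordered by length, is the idea behind Grigorchuk's theorem \cite{Grigorchuk}.

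\subsection{Replacing one word}
A non-empty word is \emph{unbordered} if none of its non-empty proper prefixes is also a suffix. The first lemma is a standard property of Lyndon words \cite[Chapter 5]{Lothaire}.

\begin{lemma}\label{LemLyndon}
Every non-trivial element of $F_n$ is conjugate to a positive power of an unbordered cyclically reduced word.
\end{lemma}

\begin{proof}
The element is conjugate to a positive power of a cyclically reduced word which is not a proper power, and whose rotations are therefore pairwise distinct. Let $w$ be the lexicographically least rotation. If $w=xy=zx$ with $x,y,z$ non-empty, then $xy<xz$ and $zx<yx$. As $|y|=|z|$, this gives $y<z$ and $z\leq y$, a contradiction.
\end{proof}

\begin{lemma}\label{LemReplace}
Let $w$ be unbordered and cyclically reduced with $|w|\geq3$. There are a quasi-Ulam quasimorphism $f$ with $f\circ f=\Id$ and a homomorphism $\chi:F_n\to\R$ such that $\psi:=[f].\chi-\chi$ is non-zero at $w$, but vanishes at every cyclically reduced word $u$ with $|u|\leq|w|$ which is not conjugate to $w^{\pm1}$.
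\end{lemma}

\begin{proof}
Let $a$ and $b$ be the first and last letter of $w$. By assumption $b\neq a^{\pm1}$. Put $N:=|w|+1$ and $v:=a^Nmb^N$, where $m:=b^{-1}a^{-1}$ if $w=a^ib^j$ for some $i,j\geq 1$, and $m$ is empty otherwise. Let $W:=\{w^{\pm1},v^{\pm1}\}$.

We first show that distinct occurrences of words from $W$ in a reduced word are disjoint. The subwords of $v$ which begin with $a$ and end with $b$ are the words $a^imb^j$ with $1\leq i,j\leq N$. Hence $v$ is unbordered and does not contain $w$. Nor does it contain $w^{-1}$, which begins with $b^{-1}$, ends with $a^{-1}$ and has length at least $3$. So no word of $W$ contains another. It remains to exclude a non-empty word $p$ which is a proper suffix of some $x\in W$ and a proper prefix of some $y\in W$. The case $y=x$ is impossible since $x$ is unbordered, and the case $y=x^{-1}$ would give $p=p^{-1}$. In the other cases we may assume, after inverting, that one of $x,y$ is $v$ and the other is $w^{\pm1}$. Since $|p|<N$, the word $w^{\pm1}$ would then end with $a$ or begin with $b$, which it does not.

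We can therefore define $f(g)$ by simultaneously replacing in $g$ every occurrence of $w^{\pm1}$ by $v^{\pm1}$ and every occurrence of $v^{\pm1}$ by $w^{\pm1}$. The resulting word is reduced, because each block keeps its first and last letter. Any occurrence of a word from $W$ in $f(g)$ other than the new blocks would be disjoint from them, and so would be an unreplaced occurrence in $g$. Thus there is none, and $f\circ f=\Id$. Clearly $f(g^{-1})=f(g)^{-1}$.

If the concatenation $gh$ is reduced, then at most one occurrence of a word from $W$ meets both $g$ and $h$. If there is none, then $f(gh)=f(g)f(h)$. Otherwise it has the form $xy$, with $x$ a suffix of $g$ and $y$ a prefix of $h$, and
\[
f(gh)=f(g)\cdot x^{-1}f(xy)y^{-1}\cdot f(h).
\]
The middle factor ranges over a finite set, which gives the quasi-Ulam conditions. It also follows that for $\gamma\in\mathcal H(F_n)$ the odd function $f^*\gamma$ is additive on reduced concatenations up to some constant $C$. Any two elements can be written as $g'z$ and $z^{-1}h'$, where these two concatenations and $g'h'$ are reduced. Hence $D(f^*\gamma)\leq3C$, and $f$ is a quasimorphism.

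Let $\chi$ be the exponent sum of $a$. For $k\geq 1$ we have $f(w^k)=v^k$, so
\[
\psi(w)=\chi(v)-\chi(w)\geq (N-1)-(|w|-1)>0.
\]
Finally let $u$ be as in the statement. A subword of $u^k$ of length greater than $|u|$ has period $|u|$ and so is not unbordered, while a subword of length $|u|$ is conjugate to $u$. Hence no word of $W$ occurs in $u^k$. Thus $f(u^k)=u^k$ and $\psi(u)=0$.
\end{proof}

\begin{remark}
The argument needs $|w|\geq 3$ because $(ab)^{-1}$ occurs in $ab^{-1}a^{-1}b$. For the same reason the case $i=j=1$ has to be excluded from \cite[Lemma 5.17]{HS}. Below we avoid short words by applying an automorphism.
\end{remark}

\subsection{Density}

\begin{proof}[Proof of Theorem~\ref{ThmUlam}]
Since $\mathcal H(\Z)=\Hom(\Z,\R)$, we may assume $n\geq2$. Suppose that the span $V$ is not dense. Then there is a finite set $A\subseteq F_n$ with $V|_A\neq\mathcal H(F_n)|_A$. By linear algebra there is a functional
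\[
\mu(\gamma)=\sum_{i=1}^l\lambda_i\gamma(w_i)\qquad(\lambda_i\in\R,\ w_i\in F_n)
\]
which vanishes on $V$ but not on $\mathcal H(F_n)$. Choose one with $l$ minimal. By Lemmas~\ref{LemStandard}(ii) and~\ref{LemLyndon} we may take each $w_i$ unbordered and cyclically reduced. By minimality all $\lambda_i$ are non-zero, and $w_i$ is not conjugate to $w_j^{\pm1}$ for $i\neq j$.

We can arrange that some $w_i$ has length at least $3$. Indeed, otherwise $w_1$ is a letter or a product $ab$ of letters with $b\neq a^{\pm1}$, and so belongs to a basis. Then some automorphism $\theta$ sends $w_1$ to the unbordered word $s^2t$, where $s,t\in S$ are distinct. Since $\theta^*$ preserves both $V$ and $\mathcal H(F_n)$, we may replace each $w_i$ by $\theta(w_i)$ and normalize the terms with $i\geq 2$ as before.

Now reorder so that $w_1$ is longest, and apply Lemma~\ref{LemReplace} to $w=w_1$. The resulting $\psi$ lies in $V$, but $\mu(\psi)=\lambda_1\psi(w_1)\neq0$. This is a contradiction.
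\end{proof}

\end{document}
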